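\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\px}{\partial_x}
\newcommand{\py}{\partial_y}
\newcommand{\pa}{\partial^{\alpha}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{TA}{Theorem A}
\numberwithin{equation}{section}

\begin{document}

\title[Propagation of regularity for KPII]{A short proof of the propagation of regularity for the KPII equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isaza, Linares and Ponce proved that if a datum $u_0\in X_s$, $s>2$, for the KPII equation is of class $H^n$ on one half-plane $\{x>x_0\}$, then at positive times the solution is of class $H^n$ on every half-plane $\{x>a\}$. We prove this with a single energy inequality, which has the same form at every order of differentiation. Their additional hypothesis on $\px^{-1}\py^3u_0$ is not needed.
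\end{abstract}

\maketitle

\section{Introduction}

This note concerns real solutions of the initial value problem (IVP) for the Kadomtsev--Petviashvili (KPII) equation
\begin{equation}\label{KP}
\begin{cases}
\partial_tu+\px^3u+\px^{-1}\py^2u+u\,\px u=0,\qquad (x,y)\in\R^2,\ t>0,\\
u(x,y,0)=u_0(x,y),
\end{cases}
\end{equation}
where $\px^{-1}$ is the Fourier multiplier with symbol $1/(i\xi)$. The equation was introduced in \cite{KP} to describe weak transverse perturbations of Korteweg--de Vries (KdV) waves. Our aim is to give a short proof of the theorem of Isaza, Linares and Ponce \cite{ILP} on the propagation of one-sided regularity for \eqref{KP}.

The well-posedness theory of \eqref{KP} ranges from smooth data \cite{U,S} to data in $L^2$ \cite{B} and in the critical space \cite{HHK}. As in \cite{ILP}, we need only the classical theory in
\[
X_s=\{f\in H^s(\R^2):\ \px^{-1}f\in H^s(\R^2)\},\qquad
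\|f\|_{X_s}=\|f\|_{H^s}+\|\px^{-1}f\|_{H^s},
\]
which is due to I\'orio and Nunes (see also \cite[Section 2.2]{LPS}).

\begin{TA}[\cite{IN}]
Let $s>2$ and $u_0\in X_s$. The IVP \eqref{KP} has a unique solution $u\in C([0,T];X_s)$, where $T>0$ depends only on $s$ and on an upper bound for $\|u_0\|_{H^s}$. This solution depends continuously on $u_0\in X_s$. The time of existence does not shrink with the Sobolev index: if $u_0\in X_m$ with $m>s$, then $u\in C([0,T];X_m)$.
\end{TA}

We denote half-planes and strips by
\[
\Omega_a=(a,\infty)\times\R,\qquad S_{a,b}=(a,b)\times\R .
\]
For $\alpha=(\alpha_1,\alpha_2)$ with $\alpha_1,\alpha_2\ge0$ we write $\pa=\px^{\alpha_1}\py^{\alpha_2}$, and we use the norms $\|f\|_{H^k(D)}^2=\sum_{|\alpha|\le k}\|\pa f\|_{L^2(D)}^2$. We shall prove the following.

\begin{theorem}\label{main}
Let $s>2$, $T>0$, and let $u\in C([0,T];X_s)$ solve \eqref{KP}. Assume that $u_0\in H^n(\Omega_{x_0})$ for some integer $n\ge0$ and some $x_0\in\R$. Then, for all $\nu\ge0$ and $0<\epsilon<b$,
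\begin{equation}\label{prop}
\sup_{0\le t\le T}\|u(t)\|_{H^n(\Omega_{x_0+\epsilon-\nu t})}<\infty
\end{equation}
and
\begin{equation}\label{smooth}
\int_0^T\|\px u(t)\|^2_{H^n(S_{x_0+\epsilon-\nu t,\;x_0+b-\nu t})}\,dt<\infty .
\end{equation}
In particular, $u(t)\in H^n(\Omega_a)$ for every $t\in(0,T]$ and every $a\in\R$.
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{ILP} asserts \eqref{prop} for $n\geq3$ under the further assumption $\px^{-1}\py^3u_0\in L^2(\Omega_{x_0})$. It is therefore contained in Theorem \ref{main}.
\end{remark}

Starting the evolution at an earlier time $t$ and taking the contrapositive, we recover the following statement of \cite{ILP}.

\begin{corollary}
Let $u\in C([0,T];X_s)$, $s>2$, solve \eqref{KP}. If $u(t_1)\notin H^n(\Omega_a)$ for some $t_1\in(0,T]$, $n\geq 0$ and $a\in\R$, then $u(t)\notin H^n(\Omega_{a'})$ for all $t\in[0,t_1)$ and all $a'\in\R$.
\end{corollary}

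Results of this kind were first obtained in \cite{ILP1} for the generalized KdV equation. They have since been proved for the Benjamin--Ono \cite{ILP2}, Zakharov--Kuznetsov \cite{LP} and fifth order KPII \cite{N} equations, and for fractional regularity \cite{KLPV,Me,GR}. For the gain of regularity produced by decay of the data in \eqref{KP}, see \cite{L}.

To our knowledge, the only previous proof for \eqref{KP} is that of \cite{ILP}, and we keep its framework. This consists of the weighted energy identity of Kato \cite{K}, which Saut \cite{S} adapted to KPII, the induction with moving weights from \cite{ILP1}, and a final regularization of the data. In \cite{ILP} thirteen multi-indices are examined, in a carefully chosen order, before the general step $n\ge5$ is reached. One of them is $(-1,3)$, which is the source of the assumption on $\px^{-1}\py^3u_0$. Here this analysis is replaced by two observations.

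\smallskip
(a) Our weight is nondecreasing, so it is a superposition of characteristic functions of half-planes. Hence Moser's classical product inequality holds with the same weight on both sides. This controls the nonlinear terms for all multi-indices at once (Lemma \ref{L1}).

\smallskip
(b) The smoothing effect of order $k-1$ controls $\px\partial^\beta u$ for $|\beta|\le k-1$, but it misses $\py^ku$. In \cite{ILP} this derivative is reached, for $k\geq 4$, through the index $(1,k-1)$ of the same order, which forces the indices to be treated in sequence. We instead absorb it into the positive term of its own energy identity, by integrating by parts (Lemma \ref{L2}). Without weights this is the familiar inequality $\|\py z\|_{L^2}^2\le\|\px z\|_{L^2}\|\px^{-1}\py^2z\|_{L^2}$.

\smallskip
Section 2 contains the weight and these two lemmas. Theorem \ref{main} is proved in Section 3.

\section{Preliminaries}

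Integrals without limits are taken over $\R^2$, and $X_\infty=\bigcap_mX_m$.

Given $0<\epsilon<b$, choose $\psi\in C_0^\infty((\epsilon/2,2b))$ with $0\le\psi\le1$ and $\psi=1$ on $[\epsilon,b]$. Our weight is
\[
\chi(x)=\int_{-\infty}^x\psi(r)^6\,dr .
\]
It is bounded and nondecreasing, and
\begin{equation}\label{chi1}
\chi=0\ \text{ on }(-\infty,0],\qquad
\chi\ge\chi(\epsilon)>0\ \text{ on }[\epsilon,\infty),\qquad
\chi'=1\ \text{ on }[\epsilon,b].
\end{equation}
As usual with powers of a cutoff, each differentiation removes at most one factor $\psi$ from $\chi'=\psi^6$. Hence
\begin{equation}\label{chi2}
|\chi^{(j)}|\le c\,\psi^3=c\sqrt{\chi'},\qquad 1\le j\le4 .
\end{equation}

We recall Moser's inequality (\cite{Mo}; see \cite[Chapter 13, \S3]{T}). If $|\beta|+|\gamma|=l$ and $g,h\in H^l(\R^2)\cap L^\infty(\R^2)$, then for $D=\R^2$
\begin{equation}\label{moser}
\|\partial^\beta g\,\partial^\gamma h\|_{L^2(D)}\le
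c_l\big(\|g\|_{L^\infty}\|h\|_{H^l(D)}+\|h\|_{L^\infty}\|g\|_{H^l(D)}\big).
\end{equation}
It also holds for $D=\Omega_r$, with a constant independent of $r$. Indeed, by translation we may take $r=0$. For $x<0$, replace $g(x,y)$ by the standard reflection $\sum_{j=1}^{l+1}a_j\,g(-jx,y)$, where $\sum_ja_j(-j)^i=1$ for $0\le i\le l$, and do the same for $h$. This extension from $\Omega_0$ to $\R^2$ is bounded in both $L^\infty$ and $H^l$, so the claim follows from the case $D=\R^2$.

\begin{lemma}\label{L1}
Let $f\in H^\infty(\R^2)$, $|\alpha|\le k$, and $R_\alpha(f)=\pa(f\,\px f)-f\,\pa\px f$. Then
\[
\int R_\alpha(f)^2\,\chi\le c_k\,\|\nabla f\|_{L^\infty}^2\sum_{|\beta|\le k}\int(\partial^\beta f)^2\,\chi .
\]
\end{lemma}

\begin{proof}
We have $R_0(f)=0$. If $\alpha\ne0$, the Leibniz rule expresses $R_\alpha(f)$ as a sum of terms $\partial^\beta g\,\partial^\gamma h$ with $g\in\{\px f,\py f\}$, $h=\px f$ and $|\beta|+|\gamma|=|\alpha|-1$. By \eqref{moser}, for every $r\in\R$,
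\[
\int_{\Omega_r}R_\alpha(f)^2\le c_k\,\|\nabla f\|_{L^\infty}^2\sum_{|\beta|\le k}\int_{\Omega_r}(\partial^\beta f)^2 .
\]
Multiply by $\chi'(r)\ge0$ and integrate in $r$. This gives the lemma, because $\int_\R\chi'(r)\big(\int_{\Omega_r}F\big)\,dr=\int F\chi$ for every $F\ge0$.
\end{proof}

The terms that the induction will control are collected in
\[
G_0(f)=\|f\|_{L^2(\R^2)}^2,\qquad
G_k(f)=\|f\|_{H^{k-1}(S)}^2+\|\px f\|_{H^{k-1}(S)}^2\quad(k\ge1),
\]
where $S=S_{\epsilon/2,\,2b}$.

\begin{lemma}\label{L2}
Let $K\geq0$ and $q=\chi'''+K\chi'$. If $f\in X_\infty$ and $|\alpha|\le k$, then
\[
\int(\pa f)^2\,q\le\int(\px^{-1}\py\pa f)^2\,\chi'+c\,G_k(f),
\]
where $c$ depends only on $K$ and $\psi$.
\end{lemma}

\begin{proof}
By \eqref{chi2}, $|q|+|q'|\le c\,\psi^3$. If $\alpha=0$ or $\alpha_1\ge1$, the left side is therefore at most $c\,G_k(f)$. Otherwise $\pa f=\py z$, where $z=\py^{j}f$ and $j\le k-1$. Put $W=\px^{-1}\py\pa f$, so that $\px W=\py^2z$. Integrating by parts in $y$ and then in $x$, we get
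\begin{align*}
\int(\py z)^2q=-\int qz\,\px W=\int W\,\px(qz)
&\le c\int|W|\,\psi^3\big(|z|+|\px z|\big)\\
&\le\int W^2\psi^6+c\int_S\big(z^2+(\px z)^2\big).
\end{align*}
Since $\psi^6=\chi'$ and the last integral is at most $G_k(f)$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first prove a bound for smooth solutions by induction on the number of derivatives, and then pass to the limit.

After a translation, $x_0=0$. In the moving frame, the function $v(x,y,t)=u(x-\nu t,y,t)$ satisfies
\begin{equation}\label{eqv}
\partial_tv+\px^3v+\px^{-1}\py^2v+(\nu+v)\,\px v=0,\qquad v(0)=u_0 .
\end{equation}
Since $s>2$, there is a finite $M$ such that
\begin{equation}\label{M}
\|u_0\|_{H^n(\Omega_0)}+\sup_{0\le t\le T}\big(\|v(t)\|_{L^2}+\|v(t)\|_{L^\infty}+\|\nabla v(t)\|_{L^\infty}\big)< M .
\end{equation}
We claim that, for $k=0,\dots,n$ and all $0<\epsilon<b$,
\begin{equation}\label{Pk}
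\sup_{0\le t\le T}\|v(t)\|_{H^k(\Omega_\epsilon)}^2+\int_0^T\|\px v(t)\|_{H^k(S_{\epsilon,b})}^2\,dt\le C .
\end{equation}
Here and below, $C$ depends only on $n,\nu,\epsilon,b,T$ and $M$. The case $k=n$ gives \eqref{prop} and \eqref{smooth}. The last assertion of the theorem then follows by choosing $\nu$ with $x_0+\epsilon-\nu t\le a$.

\medskip
\noindent\underline{Smooth solutions.}
Suppose that $v\in C([0,T];X_m)$ for all $m$. By \eqref{eqv} we also have $v\in C^1([0,T];H^m)$ for all $m$, which justifies the computations below. Fix $k\le n$ and, if $k\ge1$, assume \eqref{Pk} for $k-1$ and all $0<\epsilon<b$. Now fix $\epsilon$ and $b$, let $\chi$ be the weight of Section 2, and set
\[
E(t)=\sum_{|\alpha|\le k}\int(\pa v)^2\chi,\qquad
F(t)=\sum_{|\alpha|\le k}\int(\px\pa v)^2\chi' .
\]
For $|\alpha|\le k$, the functions $w=\pa v$ and $W=\px^{-1}\py w$ satisfy
\[
\partial_tw+\px^3w+\py W+(\nu+v)\,\px w+R_\alpha(v)=0 .
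\]
Multiply by $2w\chi$ and integrate by parts. The nonlocal term contributes
\[
2\int w\,\py W\,\chi=-2\int\px W\;W\chi=\int W^2\chi',
\]
and we arrive at
\begin{equation}\label{energy}
\begin{split}
\frac{d}{dt}\int w^2\chi+3\int(\px w)^2\chi'+\int W^2\chi'
={}&\int w^2\big(\chi'''+(\nu+v)\chi'\big)\\
&+\int\big(w^2\,\px v-2w\,R_\alpha(v)\big)\chi .
\end{split}
\end{equation}
Since $v\le M$ and $\chi'\ge0$, Lemma \ref{L2} with $K=\nu+M$ bounds the first integral on the right by $\int W^2\chi'+C\,G_k(v)$. The second is at most $CE$, by \eqref{M}, the Cauchy--Schwarz inequality and Lemma \ref{L1}. Cancelling $\int W^2\chi'$ and summing over $|\alpha|\le k$, we obtain
\begin{equation}\label{gronwall}
E'(t)+3F(t)\le C\,E(t)+C\,G_k(v(t)).
\end{equation}

By \eqref{chi1} and \eqref{M}, $E(0)\le C$. Moreover, $\int_0^TG_k(v(t))\,dt\le C$. For $k=0$ this follows from \eqref{M}, and for $k\ge1$ from the induction hypothesis with $(\epsilon/2,2b)$ in place of $(\epsilon,b)$. Gronwall's lemma now gives
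\[
\sup_{0\le t\le T}E(t)+\int_0^TF(t)\,dt\le C ,
\]
which implies \eqref{Pk} by \eqref{chi1}.

\medskip
\noindent\underline{General solutions.}
Choose $\rho\in C_0^\infty(\R^2)$ supported in $\{x<0\}$, with $\rho\ge0$ and $\int\rho=1$. For $\tau>0$ put $u_0^\tau=\tau^{-2}\rho(\cdot/\tau)*u_0$. Then $u_0^\tau\in X_\infty$, and $u_0^\tau\to u_0$ in $X_s$ as $\tau\to0$. On $\Omega_0$ the function $u_0^\tau$ is an average of values of $u_0$ further to the right, so
\[
\|u_0^\tau\|_{H^n(\Omega_0)}\le\|u_0\|_{H^n(\Omega_0)} .
\]
Apply Theorem A on finitely many consecutive subintervals of $[0,T]$, whose length is determined by $1+\sup_t\|u(t)\|_{H^s}$. For small $\tau$, it shows that the solution $u^\tau$ with datum $u_0^\tau$ belongs to $C([0,T];X_m)$ for all $m$, and that $u^\tau\to u$ in $C([0,T];X_s)$.

Consequently, for small $\tau$, the functions $v^\tau(x,y,t)=u^\tau(x-\nu t,y,t)$ satisfy \eqref{M} with the same $M$. They therefore satisfy \eqref{Pk} with $C$ independent of $\tau$. Since $v^\tau\to v$ in $C([0,T];H^1(\R^2))$, weak lower semicontinuity of the norms in $H^k(\Omega_\epsilon)$ and in $L^2(0,T;H^k(S_{\epsilon,b}))$ yields \eqref{Pk} for $v$. Theorem \ref{main} is proved. \qed

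\begin{thebibliography}{99}

\bibitem{B} J. Bourgain, \emph{On the Cauchy problem for the Kadomtsev--Petviashvili equation}, Geom. Funct. Anal. \textbf{3} (1993), 315--341.

\bibitem{GR} C. Garz\'on and O. Ria\~no, \emph{On Kato's smoothing effects for KdV and Benjamin type equations}, arXiv:2605.30009.

\bibitem{HHK} M. Hadac, S. Herr and H. Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 917--941.

\bibitem{IN} R. J. I\'orio, Jr. and W. V. L. Nunes, \emph{On equations of KP-type}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{128} (1998), 725--743.

\bibitem{ILP1} P. Isaza, F. Linares and G. Ponce, \emph{On the propagation of regularity and decay of solutions to the $k$-generalized Korteweg--de Vries equation}, Comm. Partial Differential Equations \textbf{40} (2015), 1336--1364.

\bibitem{ILP2} P. Isaza, F. Linares and G. Ponce, \emph{On the propagation of regularities in solutions of the Benjamin--Ono equation}, J. Funct. Anal. \textbf{270} (2016), 976--1000.

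\bibitem{ILP} P. Isaza, F. Linares and G. Ponce, \emph{On the propagation of regularity of solutions of the Kadomtsev--Petviashvili equation}, SIAM J. Math. Anal. \textbf{48} (2016), 1006--1024. Our references are to the version arXiv:1503.06114.

\bibitem{KP} B. B. Kadomtsev and V. I. Petviashvili, \emph{On the stability of solitary waves in weakly dispersing media}, Soviet Phys. Dokl. \textbf{15} (1970), 539--541.

\bibitem{K} T. Kato, \emph{On the Cauchy problem for the (generalized) Korteweg--de Vries equation}, Studies in Applied Mathematics, Adv. Math. Suppl. Stud. \textbf{8}, Academic Press, 1983, 93--128.

\bibitem{KLPV} C. E. Kenig, F. Linares, G. Ponce and L. Vega, \emph{On the regularity of solutions to the $k$-generalized Korteweg--de Vries equation}, Proc. Amer. Math. Soc. \textbf{146} (2018), 3759--3766.

\bibitem{L} J. L. Levandosky, \emph{Gain of regularity for the KP-II equation}, Indiana Univ. Math. J. \textbf{49} (2000), 353--403.

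\bibitem{LPS} F. Linares, D. Pilod and J.-C. Saut, \emph{The Cauchy problem for the fractional Kadomtsev--Petviashvili equations}, SIAM J. Math. Anal. \textbf{50} (2018), 3172--3209; arXiv:1705.09744.

\bibitem{LP} F. Linares and G. Ponce, \emph{On special regularity properties of solutions of the Zakharov--Kuznetsov equation}, Commun. Pure Appl. Anal. \textbf{17} (2018), 1561--1572.

\bibitem{Me} A. J. Mendez, \emph{On the propagation of regularity for solutions of the Zakharov--Kuznetsov equation}, arXiv:2008.11252.

\bibitem{Mo} J. Moser, \emph{A rapidly convergent iteration method and non-linear partial differential equations I}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{20} (1966), 265--315.

\bibitem{N} A. C. Nascimento, \emph{On the propagation of regularities in solutions of the fifth order Kadomtsev--Petviashvili II equation}, J. Math. Anal. Appl. \textbf{478} (2019), 156--181.

\bibitem{S} J.-C. Saut, \emph{Remarks on the generalized Kadomtsev--Petviashvili equations}, Indiana Univ. Math. J. \textbf{42} (1993), 1011--1026.

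\bibitem{T} M. E. Taylor, \emph{Partial Differential Equations III. Nonlinear Equations}, 2nd ed., Springer, 2011.

\bibitem{U} S. Ukai, \emph{Local solutions of the Kadomtsev--Petviashvili equation}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{36} (1989), 193--209.

\end{thebibliography}

\end{document}
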